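\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Uniqueness of affine embeddings over the integers}
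\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kaliman, Nori and Srinivas, two closed embeddings of a smooth affine $d$-fold into $\Aa^n$ differ by an automorphism of $\Aa^n$ if $n\geq 2d+2$ and the ground field is infinite. We prove the arithmetic version, over $\Zz$, over finite fields and over any finitely generated ring, with singularities allowed. A condition on finite subschemes appears, which cannot be omitted. For example, all $n$-tuples generating the ring of integers of a number field $K$ are related by elementary polynomial substitutions once $n\geq 3$ and $2^{n-1}\geq [K:\Qq]$. For finite algebras we also prove a local--global principle, and we show that it fails in the plane.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The embedding problem of affine geometry asks whether two closed embeddings of a variety $X$ into $\Aa^n$ must differ by an automorphism of $\Aa^n$. After work of Craighero \cite{Cr} and Jelonek \cite{Je}, a general answer was given by Kaliman \cite{Ka} and by Nori and Srinivas \cite{Sr}. If $X$ has dimension $d$ and tangent scheme $TX$, the answer is yes as soon as
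\begin{equation}\label{eq:classical}
n>\max(2d+1,\ \dim TX).
\end{equation}
For smooth $X$ this reads $n\geq 2d+2$, which is optimal over $\Cc$ \cite{Zc}. The proofs use general linear projections, and so need an infinite ground field.

We treat the problem over finitely generated rings, and in particular over $\Zz$ and $\Ff_q$. The \emph{existence} of embeddings over such rings has been much studied: see Pleasants \cite{Pl} for rings of integers, Lenstra's theorem and its extensions \cite{KMP,FR} for finite algebras, and Nguyen \cite{Ng} for varieties over finite fields. On \emph{uniqueness}, the results we know concern finite sets of points over finite fields \cite{Ma,MR,CK}. We know of none for rings of integers in general, or for the affine line over $\Zz$.

Throughout, $R$ is a finitely generated commutative ring, $A$ is a nonzero finitely generated commutative $R$-algebra, $X=\Spec A$, and $d$ is the Krull dimension of $A$. A closed embedding $X\to\Aa^n_R$ is the same as an $n$-tuple that generates $A$ as an $R$-algebra.

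\begin{definition}
An \emph{elementary move} on $a=(a_1,\ldots,a_n)\in A^n$ adds to one entry a polynomial in the other entries, with coefficients in $R$. Two tuples are \emph{equivalent} if finitely many such moves lead from one to the other. They are \emph{locally equivalent} if their images are equivalent in $A/I$ for every ideal $I$ of finite index.
\end{definition}

Equivalent embeddings differ by a \emph{tame} automorphism of $\Aa^n_R$, that is, by a product of linear and elementary ones.

For a point $x$ of a scheme, write $\kappa(x)$ for its residue field and $\dim x$ for the dimension of its closure. For $x\in X$ put $e(x)=\dim_{\kappa(x)}\Omega_{A/R}\otimes\kappa(x)$. Let $s$ be the largest of the numbers
\[
1+\dim(X\times_RX)\qquad\text{and}\qquad e(x)+\dim x\quad(x\in X\text{ not closed}).
\]

\begin{theorem}\label{thm:main}
Let $n>\max(s,2d)$, and make the following {\rm Assumption on Finite quotients}:

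\smallskip\noindent
{\rm (AF)} for every ideal $I\subset A$ of finite index, the $R$-algebra $A/I$ has $n-1$ generators.

\smallskip\noindent
Then any two closed embeddings of $X$ into $\Aa^n_R$ are equivalent.
\end{theorem}

Over a finite field, the inequality in Theorem \ref{thm:main} follows from \eqref{eq:classical}, so the classical range is fully recovered under (AF). Here are the main special cases.

\begin{corollary}\label{cor:main}
Any two closed embeddings of $X$ into $\Aa^n_R$ are equivalent in each of these situations.

\smallskip\noindent
{\rm (a)} $R=\Ff_q$, $X$ is smooth, $n\geq 2d+2$, and for every finite field $F$ the scheme $X$ has no more points with residue field isomorphic to $F$ than $\Aa^{n-1}_R$ has.

\smallskip\noindent
{\rm (b)} $R=\Zz$, $X$ is regular and flat over $\Zz$, $n\geq 2d+1$, and the same condition on points holds.

\smallskip\noindent
{\rm (c)} $R=\Zz$, $A$ is the ring of integers of a number field $K$, $n\geq 3$ and $2^{n-1}\geq[K:\Qq]$.

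\smallskip\noindent
{\rm (d)} $X=\Aa^m_R$, with $R=\Ff_q$ and $n\geq 2m+2$, or with $R=\Zz$ and $n\geq 2m+3$.
\end{corollary}

By (d), every closed embedding of the affine line into $\Aa^4_{\Ff_q}$ or $\Aa^5_\Zz$ can be moved to a coordinate axis.

\begin{remark}[on Assumption (AF)]\label{rem:AF}
The assumption holds whenever $X$ embeds into $\Aa^{n-1}_R$, and Lemma \ref{lem:count} turns it into a numerical test. Over an infinite field, an embedding into $\Aa^{n-1}$ is provided by \eqref{eq:classical}. Here (AF) is a separate condition, and for no $n\geq 2$ can it be omitted.

Take $R=\Zz$ and $A=\Ff_5[x_1,\ldots,x_n]/(x_1,\ldots,x_n)^2$. No automorphism of $\Aa^n_\Zz$ relates $(x_1,\ldots,x_n)$ to $(2x_1,x_2,\ldots,x_n)$, since its Jacobian determinant would be $\pm1$ and also $2$ modulo $5$. For a smooth example, take $R=\Ff_4$ and let $X$ be the set of all rational points of $\Aa^n_R$. Elementary automorphisms permute these points evenly \cite{Ma}, so a transposition gives an embedding that is not equivalent to the inclusion.
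\end{remark}

When $A$ is a finite $R$-module, the bound $2d$ is not needed, and (AF) can be replaced by a necessary and sufficient condition.

\begin{theorem}\label{thm:finite}
Assume that $A$ is finite over $R$ and that $n>s$. Then two generating $n$-tuples of $A$ are equivalent if and only if they are locally equivalent.
\end{theorem}

For $R=\Zz$ and $A$ an order in a product of number fields, we have $d=1$ and $s=2$. The inequalities in both theorems then read $n\geq3$. This cannot be improved.

\begin{theorem}\label{thm:plane}
Let $R=\Zz$ and $A=\Zz[t]/(t^3+t)\cong\Zz\times\Zz[i]$. The pairs $(t-3wt^2,\ wt)$, for integers $w\geq 27$, generate $A$ and are locally equivalent to one another. No two of them differ by a tame automorphism of $\Aa^2_\Zz$.
\end{theorem}

\begin{problem}
We do not know whether the local--global principle of Theorem \ref{thm:finite} extends to all $A$, nor whether the bounds in Corollary \ref{cor:main}(a) and (b) are optimal in every dimension. Theorem \ref{thm:plane} also leaves open the classification of plane embeddings under all automorphisms, tame or not.
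\end{problem}

The difficulty is caused by points with small residue field, where no projection is general. The set of points that count as small depends on the degree of a finite map $X\to\Aa^d_R$, and this map changes during the proof. We therefore need a transitivity theorem that is valid for all finite rings. It is proved in Section \ref{sec:local}. Section \ref{sec:finite} contains the proof of Theorem \ref{thm:finite}. In Section \ref{sec:general} we apply both results over two different Noether normalizations, and obtain Theorem \ref{thm:main} and Corollary \ref{cor:main}. Section \ref{sec:plane} is devoted to Theorem \ref{thm:plane}.

\section{The local problem}\label{sec:local}

Section \ref{ssec:sigma} introduces a number that measures how far a tuple is from generating $A$. Sections \ref{ssec:count} and \ref{ssec:trans} deal with finite rings. We use freely that the closed points of a scheme of finite type over $\Zz$ are the points with finite residue field, and that only finitely many have a residue field of bounded size. Note also that $(x,y)\mapsto(y,-x)$ is a product of elementary moves.

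\subsection{The parameter $\sigma$}\label{ssec:sigma}
Put $Y=X\times_RX$ and let $J\subset A\otimes_RA$ be the ideal of the diagonal. For $h\in A$ put $Dh=h\otimes1-1\otimes h$. If a tuple $a$ generates $A$, then the $Da_i$ generate $J$.

For $z\in Y$ write $J(z)=J\otimes\kappa(z)$. This space has dimension $1$ off the diagonal. At the diagonal point attached to $x\in X$, which we identify with $x$, it is $\Omega_{A/R}\otimes\kappa(x)$. Given a tuple $c$ of elements of $A$, possibly empty, let $W_c(z)\subset J(z)$ be the span of the $Dc_i$, and let $\mu_c(z)$ be its codimension. For a finite set $\Sigma$ of closed points of $Y$, define
\[
\sigma_\Sigma(c)=\max\{\mu_c(z)+\dim z\ :\ z\notin\Sigma,\ \mu_c(z)>0\},
\]
with $\max\emptyset=0$. Call the points at which the maximum is attained \emph{critical} for $c$. Up to the removal of $\Sigma$, this is the Forster--Swan number of the module $J/(Dc)$, and we lower it by the method of basic elements \cite{EE}. That method was applied to generators of algebras in \cite{KMP,FR}.

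The module $J/(Dc)$ is the ideal of the diagonal of $X\times_{R[c]}X$. So computing $\mu$ or $\sigma$ for a tuple $c'$ over the subring $R[c]\subset A$ is the same as computing it for $(c,c')$ over $R$.

\begin{lemma}\label{lem:sigma}
{\rm (a)} Suppose $\sigma_\Sigma(c)>0$. There are finitely many critical points. If $Dh\notin W_c(z)$ for each of them, then $\sigma_\Sigma(c,h)<\sigma_\Sigma(c)$.

\noindent
{\rm (b)} Suppose that $A$ is finite over $R$ and that $\mu_c$ vanishes at all points above a prime $\gp$ of $R$. Then $R[c]_\gp=A_\gp$.
\end{lemma}

\begin{proof}
(a) A critical point with $\mu_c(z)=k$ is a generic point of the closed set $\{\mu_c\geq k\}$, and $\mu_c$ is bounded. This proves finiteness. Adjoining $h$ lowers $\mu_c$ at the critical points and raises it nowhere.

(b) By Nakayama's lemma, $J/(Dc)$ vanishes after localization at $\gp$. So $R[c]_\gp\to A_\gp$ is a finite epimorphism of rings, and hence is surjective.
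\end{proof}

\subsection{Generators of finite rings}\label{ssec:count}
The next criterion is of a classical type; compare \cite{Pl}.

\begin{lemma}\label{lem:count}
Let $B$ be an $R$-algebra of finite cardinality and let $k\geq1$. Then $B$ has $k$ generators if and only if:

\noindent
{\rm (i)} for each maximal ideal $\gp$ of $R$ and each $f\geq1$, the scheme $\Spec B$ has no more points of degree $f$ above $\gp$ than $\Aa^k_R$ has;

\noindent
{\rm (ii)} $\dim\Omega_{B/R}\otimes\kappa(x)\leq k$ for all $x\in\Spec B$.
\end{lemma}

\begin{proof}
Necessity is clear. By (i), some $c\in B^k$ generates $B$ modulo its radical. Since $\Omega_{\kappa(x)/R}=0$, the differential maps the maximal ideal $\gm_x$ onto $\Omega_{B/R}\otimes\kappa(x)$. By (ii) and the Chinese Remainder Theorem, we can change the $c_i$ by elements of the radical so that their differentials span this space for every $x$. Then $\mu_c=0$ everywhere, and Lemma \ref{lem:sigma}(b) applies.
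\end{proof}

\subsection{Transitivity}\label{ssec:trans}
The following is an analogue for rings of Dunwoody's theorem on Nielsen equivalence in finite solvable groups \cite{Du}. The induction is modelled on his.

\begin{proposition}\label{prop:local}
Let $k\geq2$ and let $B$ be an $R$-algebra of finite cardinality with $k-1$ generators. Then all generating $k$-tuples of $B$ are equivalent.
\end{proposition}

\begin{proof}
Fix a generating tuple $b\in B^{k-1}$. All tuples $(b,*)$ are equivalent, so it suffices to bring a given generating $k$-tuple $a$ to this form. We use induction on $|B|$, the zero ring being trivial.

\smallskip\noindent
\emph{1st case: $B$ is not reduced.} Choose a minimal nonzero ideal $N$ inside the nilradical. Then $N^2=0$, and $N$ is a line over a residue field of $B$. By induction we may assume that $a=(c,j)$ with $c\equiv b \pmod N$ and $j\in N$.

Call $P\in R[x_1,\ldots,x_{k-1}]$ a \emph{relation} if $P(b)\in N$. For every $c\equiv b\pmod N$,
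\begin{equation}\label{eq:taylor}
P(c)=P(b)+\sum_i\partial_iP(b)\,(c_i-b_i).
\end{equation}
As $B=R[c]+N$ and $N^2=0$, the intersection $R[c]\cap N$ is an ideal of $B$. Hence $c$ generates $B$ if and only if $P(c)\neq0$ for some relation $P$.

Suppose that $c$ does not generate. Then $j\neq0$. Take a relation with $P(b)\neq0$. Since $P(c)=0$, some $\partial_iP(b)$ acts invertibly on $N$, and adding $j$ to $c_i$ makes $P(c)$ nonzero. So we may assume that $c$ generates.

Whenever $c$ generates, the last entry of $a$ can be given any value, and so any one $c_i$ can be changed by any element of $N$. If $|N|=2$, let the last entry be the nonzero element of $N$ and add it to all $c_i\neq b_i$; we are done.

Let $|N|>2$. A group is not the union of two proper subgroups, so there is a relation $P$ with $P(b)\neq0$ and $P(c)\neq0$. We reduce the number of indices with $c_i\neq b_i$, keeping $P(c)\neq0$ at each step. By \eqref{eq:taylor}, replacing $c_i$ by $b_i$ adds $\delta_i=\partial_iP(b)(b_i-c_i)$ to $P(c)$. Put $\rho=P(c)$. If $\delta_i\neq-\rho$ for some index with $c_i\neq b_i$, make this replacement. Otherwise there are at least two such indices $i\neq l$, because $P(b)\neq0$, and $\delta_i=\delta_l=-\rho$. First change $c_i$ so that $P(c)$ becomes some $\rho'\in N\setminus\{0,\rho\}$. Then replace $c_l$ by $b_l$, which gives the value $\rho'-\rho\neq0$. Repeating this, we reach $c=b$.

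\smallskip\noindent
\emph{2nd case: $B$ is reduced.} Write $B=B'\times F$ with $F$ a field. Let $\Ff_q$ be the image of $R$ in $F$ and put $f=[F:\Ff_q]$. By induction we may assume that $a$ and $(b,0)$ agree in $B'$. Let $(\alpha,\alpha_k)$ and $(\beta,0)$ be their images in $F^{k-1}\times F$, and put $F'=\Ff_q(\alpha)$. Thus $F=F'(\alpha_k)$.

View $\Spec B'$ as a finite set of closed points of $\Aa^{k-1}_R$, by means of $b$. Say that $\alpha$ is \emph{occupied} if the closed point it defines belongs to this set. In that case $\alpha_k\neq0$, because $a$ generates $B$. The tuple $\beta$ is not occupied.

Suppose that some $\gamma\in F'$ has the following property:

\smallskip\noindent
$(*)$ the element $\theta=\alpha_k+\gamma$ is nonzero and generates $F$ over $\Ff_q$, and if $\alpha$ is occupied then $\theta$ is not conjugate to $\gamma$ over $\Ff_q$.

\smallskip\noindent
Choose $P\in R[x_1,\ldots,x_{k-1}]$ with $P(\alpha)=\gamma$ that vanishes at all points of $\Spec B'$ other than the one defined by $\alpha$. Perform the move $x_k\mapsto x_k+P$. The last entry is now $\theta$ in $F$. In the factors of $B'$ it is $0$, except for the value $\gamma$ in one factor if $\alpha$ is occupied. By $(*)$, there are polynomials $Q_i\in R[x_k]$ whose values at this entry are $0$ in $B'$ and $\beta_i-\alpha_i$ in $F$. Perform $x_i\mapsto x_i+Q_i$ for all $i<k$. The first $k-1$ entries now equal $b$, as required.

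It remains to find $\gamma$. If $f=1$, take $\gamma=0$ when $\alpha_k\neq0$ and $\gamma=1$ otherwise. Let $f>1$. For a prime $\ell\mid f$, let $F_\ell\subset F$ be the subfield with $[F:F_\ell]=\ell$. If $F'\subset F_\ell$, then $\alpha_k+F'$ does not meet $F_\ell$. Otherwise it meets $F_\ell$ in at most $|F'\cap F_\ell|=|F'|^{1/\ell}$ elements. These numbers are distinct powers of $q$ below $|F'|$, so their sum is less than $|F'|$. Hence some $\theta\in\alpha_k+F'$ generates $F$. This gives $(*)$ unless $\alpha$ is occupied and $F'=F$.

In that last situation we must avoid the fields $F_\ell$ and the solutions of $\theta^{q^i}=\theta-\alpha_k$ for $0<i<f$. This is possible if
\[
\sum_{\ell\mid f}q^{f/\ell}+\sum_{0<i<f}q^{\gcd(i,f)}<q^f.
\]
For $f=2,3,4,5$ the left side is $2q$, $3q$, $2q+2q^2$, $5q$ respectively. For $f\geq6$ it has fewer than $2^{f/2}$ terms, each at most $q^{f/2}$. So the inequality holds unless $q=f=2$.

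Finally let $q=f=2$, with $\alpha$ occupied and $F'=F$. Then $\alpha$ and $\beta$ define distinct points of degree $2$ of $\Aa^{k-1}_{\Ff_2}$, so $k\geq3$. For distinct $i,l<k$, the moves $x_i\mapsto x_i+x_kQ(x_l)$ have no effect in $B'$. They change $\alpha_i$ arbitrarily, provided $\alpha_l\notin\Ff_2$. Fix $\omega\in\Ff_4\setminus\Ff_2$. Such moves take both $(\alpha,\alpha_k)$ and $(\beta,\alpha_k)$ to $(\omega,\ldots,\omega,\alpha_k)$. So $a$ is equivalent to a tuple $(b,*)$ here too.
\end{proof}

\section{The finite case}\label{sec:finite}

In this section $A$ is generated by $M$ elements as an $R$-module. Let $S$ be a finite set of maximal ideals of $R$ that contains all those of index at most $M^2$. Let $\ga$ be their intersection, and let $\Sigma$ be the finite set of points of $Y$ above $S$. By Lemma \ref{lem:sigma}(b),
\begin{equation}\label{eq:killed}
\text{if $\sigma_\Sigma(c)=0$, then the $R$-module $A/R[c]$ is killed by a power of $\ga$.}
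\end{equation}

\subsection{General position away from $S$}

\begin{lemma}\label{lem:linear}
Suppose that $(c,y_0,\ldots,y_l)$ generates $A$, and let $N\geq1$. There are $r_1,\ldots,r_l\in\ga^N$ such that
\[
\sigma_\Sigma(c,\ y_0+r_1y_1+\cdots+r_ly_l)\leq\max(\sigma_\Sigma(c)-1,\ 0).
\]
\end{lemma}

\begin{proof}
At each critical point $z$, choose a nonzero linear form $\lambda_z$ on $J(z)$ that vanishes on $W_c(z)$. The polynomial
\[
L_z(r)=\lambda_z(Dy_0)+\sum_{i=1}^l r_i\,\lambda_z(Dy_i)
\]
has degree at most $1$, and it is nonzero because $(c,y_0,\ldots,y_l)$ generates $A$. By Lemma \ref{lem:sigma}(a), it suffices to make all $L_z(r)$ nonzero.

Let $\gp_1,\ldots,\gp_h$ be the primes of $R$ below the critical points, listed so that $\dim R/\gp_j$ is nondecreasing. None belongs to $S$, and at most $M^2$ points of $Y$ lie above each. Start from $r=0$, and suppose that the points above $\gp_1,\ldots,\gp_{j-1}$ have been dealt with. We may still change each $r_i$ by an element of $\ga^N\gp_1\cdots\gp_{j-1}$. The image of this ideal in the domain $R/\gp_j$ is nonzero. So it is infinite, or it is a whole finite field with more than $M^2$ elements. We can therefore let each $r_i$ take $M^2+1$ values that are distinct modulo $\gp_j$. Each $L_z$ with $z$ above $\gp_j$ vanishes for at most a proportion $1/(M^2+1)$ of these choices. Hence some choice suits all of them.
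\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
Equivalent tuples are clearly locally equivalent. The converse is contained in the next statement, whose hypothesis follows from $n>s$.

\begin{proposition}\label{prop:finite}
Let $A$ be finite over $R$. Assume that $\mu_\emptyset(z)+\dim z\leq n-1$ for every non-closed $z\in Y$ with $\mu_\emptyset(z)>0$. Then two locally equivalent generating $n$-tuples $a$, $b$ are equivalent.
\end{proposition}

\begin{proof}
The closed set $\{\mu_\emptyset\geq n\}$ is finite. So we may choose $S$ large enough that $\sigma_\Sigma(\emptyset)\leq n-1$. A \emph{move of level $N$} adds to one entry a linear combination of the others with coefficients in $\ga^N$. Write $c^{(j)}$ for the tuple $c$ with its $j$-th entry removed.

\smallskip\noindent
\emph{Step 1: preparing $a$.} Treat $j=1,\ldots,n$ in turn. Apply Lemma \ref{lem:linear} successively to the $n-1$ entries of $a^{(j)}$, to obtain $\sigma_\Sigma(a^{(j)})=0$. By \eqref{eq:killed} there is then an integer $N_j$ with $\ga^{N_j}A\subset R[a^{(j)}]$. For all later values of $j$, use only moves of level greater than $N_j$. At the end, choose $N>\max_jN_j$. Every tuple $c\equiv a\pmod{\ga^NA}$ satisfies
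\[
\ga^{N_j}A\subset R[c^{(j)}]+\ga^{N_j+1}A\qquad(j=1,\ldots,n).
\]
Thus $E=A/R[c^{(j)}]$ satisfies $\ga^{N_j}E=\ga^{N_j+1}E$. Together with \eqref{eq:killed}, this gives:
\begin{equation}\label{eq:conductor}
\text{if $c\equiv a\pmod{\ga^NA}$ and $\sigma_\Sigma(c^{(j)})=0$, then $\ga^NA\subset R[c^{(j)}]$.}
\end{equation}

\smallskip\noindent
\emph{Step 2: preparing $b$.} The ring $A/\ga^NA$ is finite. By local equivalence we may assume $b\equiv a\pmod{\ga^NA}$. Applying Lemma \ref{lem:linear} to $b_n,b_{n-1},\ldots,b_2$, with moves of level $N$, we may also assume that
\[
\sigma_\Sigma(b_{j+1},\ldots,b_n)\leq j-1\qquad(j=1,\ldots,n).
\]

\smallskip\noindent
\emph{Step 3: exchanging entries.} Suppose that $a$ is equivalent to a tuple
\[
c=(c_1,\ldots,c_j,b_{j+1},\ldots,b_n)\equiv a\pmod{\ga^NA}.
\]
This holds for $j=n$. By Step 2 and Lemma \ref{lem:linear}, moves of level $N$ on $c_1,\ldots,c_{j-1}$ achieve $\sigma_\Sigma(c^{(j)})=0$. By \eqref{eq:conductor}, the element $b_j-c_j$ then lies in $R[c^{(j)}]$, so one more move replaces $c_j$ by $b_j$. Descending from $j=n$ to $j=1$, we arrive at $b$.
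\end{proof}

\section{The general case}\label{sec:general}

We now assume the hypotheses of Theorem \ref{thm:main}. If $d=0$, then $A$ is a finite ring and Proposition \ref{prop:local} applies. So let $d\geq1$, and put
\[
k=n-1-d\geq d.
\]
Assumption (AF), applied to $A/\gm_x^2$, gives $e(x)\leq n-1$ at closed points $x$. Since $s\leq n-1$, it follows that $\sigma_\emptyset(\emptyset)\leq n-1$.

\begin{definition}
A tuple $v\in A^d$ is \emph{good} if $A$ is finite over $R[v]$, if $\sigma_\emptyset(v)\leq k$, and if every finite quotient of $A$ has $k$ generators over $R[v]$.
\end{definition}

Propositions \ref{prop:local} and \ref{prop:finite}, applied to $(k+1)$-tuples over the ring $R[v]$, show:
\begin{equation}\label{eq:good}
\text{all generating $n$-tuples that begin with a given good tuple are equivalent.}
\end{equation}
After two preliminary lemmas, we produce good tuples in Section \ref{ssec:good}. In Section \ref{ssec:end} we place two of them in the same generating tuple.

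\subsection{Two lemmas}

\begin{lemma}\label{lem:room}
There is $q_0\geq2$ with the following property. Let $I_0$ be the product of the squares of the maximal ideals of $A$ of index at most $q_0$. If $v$ is any tuple such that $A/I_0$ has $k$ generators over $R[v]$, then every finite quotient of $A$ satisfies condition {\rm (i)} of Lemma \ref{lem:count} over $R[v]$.
\end{lemma}

\begin{proof}
Let $m$ be the largest dimension of a fibre of $X$ over a closed point of $\Spec R$. Then $2m\leq\dim Y\leq n-2$. Since also $2d\leq n-1$, we get $k\geq m+1$.

The fibres of $X$ over $\Spec R$ have bounded degree in a fixed affine embedding. So there is a constant $C$ such that, for every finite field $F$, a homomorphism $R\to F$ has at most $C|F|^m$ extensions to $A$. The same bound then holds for homomorphisms $R[v]\to F$, whatever $v$ is. On the other hand, for large $F$, at least $|F|^k/2$ tuples in $F^k$ generate $F$ over its prime field. Choose $q_0\geq2$ so that, for $|F|>q_0$, this is true and $|F|^k/2\geq C|F|^m$.

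Let $\gp$ be a maximal ideal of $R[v]$, and let $F$ be the extension of degree $f$ of its residue field. Each point of degree $f$ above $\gp$ accounts for exactly $f$ homomorphisms to $F$ over $R[v]$. So condition (i) holds if $|F|>q_0$. If $|F|\leq q_0$, all the points of $X$ concerned lie in $\Spec A/I_0$, and the condition holds by hypothesis.
\end{proof}

The second lemma is Nagata's normalization, with a congruence preserved.

\begin{lemma}\label{lem:nagata}
Let $I\subset A$ be an ideal of finite index. Every generating $n$-tuple $a$ is equivalent to a tuple $a'\equiv a\pmod I$ such that $A$ is finite over $R[a'_1,\ldots,a'_d]$.
\end{lemma}

\begin{proof}
We use the following lemma of Suslin \cite[Chapter III, \S3]{La}: if $C$ is Noetherian, the ideal of leading coefficients of an ideal $\mathfrak k\subset C[T]$ has height at least that of $\mathfrak k$.

Let $j>d$. The finitely generated subring $\Zz[a_1,\ldots,a_d,a_j]$ of $A$ has dimension at most $d$. So the ideal of relations of these elements in $\Zz[y_1,\ldots,y_d,y_0]$ has height at least $2$. Apply Suslin's lemma $d+1$ times. As $\dim\Zz=1$, we find a relation $G$ with leading coefficient $1$ for the lexicographic order $y_1>\cdots>y_d>y_0$.

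Choose a monic nonconstant $Q\in\Zz[T]$ with $Q(a_j)\in I$, and an integer $E>\deg G$. Add $Q(a_j)^{E^{d+1-i}}$ to $a_i$, for $i=1,\ldots,d$. In the new entries, $G$ becomes, up to sign, a monic equation for $a_j$. So $R[a_1,\ldots,a_j]$, which has not changed, is now finite over $R[a_1,\ldots,a_{j-1}]$. Do this for $j=n,n-1,\ldots,d+1$.
\end{proof}

\subsection{The construction of good tuples}\label{ssec:good}

\begin{proposition}\label{prop:good}
Let $I\subset I_0$ be an ideal of finite index that lies in the square of every maximal ideal containing it. Let $\Sigma$ be the set $\Spec A/I$, placed on the diagonal of $Y$. Let $g\in A^{n-1}$ generate $A/I$, and let $c$ be any tuple in $A$. Then every generating $n$-tuple is equivalent to one that begins with a good tuple $v$ satisfying
\[
v\equiv(g_1,\ldots,g_d)\pmod I\qquad\text{and}\qquad\sigma_\Sigma(c,v)\leq\max(\sigma_\Sigma(c)-d,\ 1).
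\]
\end{proposition}

\begin{proof}
Write the given tuple as $(v,w,t)\in A^d\times A^k\times A$. By Proposition \ref{prop:local} and Lemma \ref{lem:nagata}, we may assume that
\begin{equation}\label{eq:keep}
v\equiv(g_1,\ldots,g_d)\pmod I\quad\text{and}\quad\text{$A$ is finite over $R[v]$.}
\end{equation}
In particular $A/I$ has $k$ generators over $R[v]$. We replace $v_1,\ldots,v_d$ one after another, keeping \eqref{eq:keep}.

At stage $i$, consider the two tuples $(v_1,\ldots,v_{i-1})$ and $(c,v_1,\ldots,v_{i-1})$. For each of them, say $c'$, with $\sigma_\Sigma(c')\geq2$, list the pairs $(z,W_{c'}(z))$ where $z$ is critical for $c'$. We obtain a finite list of pairs $(z,W)$ with $W\subsetneq J(z)$, in which a point occurs at most twice. We look for a new $v_i$ with $Dv_i\notin W$ for all these pairs.

\smallskip\noindent
\emph{The closed points of the list.} At such a point $\mu_{c'}\geq2$, so it lies on the diagonal. These points thus form a finite set $T\subset X$, disjoint from $\Spec A/I$. By Lemmas \ref{lem:count} and \ref{lem:room}, the quotient
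\[
B=A/I\times\prod_{x\in T}\kappa(x)
\]
has $k$ generators over $R[v]$. Apply Proposition \ref{prop:local} to $(w,t)$ over $R[v]$. We may then assume that the subring $A'=R[v,w]$ maps onto $B$. Adding an element of $A'$ to $t$ is an elementary move, so we may also assume $t\equiv g_i\pmod I$.

For $x\in T$, let $U_x\subset J(x)$ be the span of $D(A')$. The ideals $A'\cap I$ and $A'\cap\gm_x$ $(x\in T)$ are pairwise comaximal, and $A'$ maps onto each $\kappa(x)$. As in Lemma \ref{lem:count}, it follows that $D$ maps $A'\cap I$ onto $\prod_{x\in T}U_x$. The affine space $Dt+U_x$ spans $J(x)$, because $A=A'[t]$. So each listed $W$ meets it in a proper affine subspace, possibly empty. Since $|\kappa(x)|>q_0\geq2$, two such subspaces cannot cover it. After adding an element of $A'\cap I$ to $t$, we therefore have $Dt\notin W$ for all listed pairs with $z$ closed.

All this is preserved if we add to $t$ an element of
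\[
K=A'\cap I\cap\bigcap_{x\in T}\gm_x^2,
\]
which is an ideal of finite index in $A'$.

\smallskip\noindent
\emph{The other points.} Let $(z,W)$ be a listed pair with $z$ not closed. Choose a nonzero linear form on $J(z)$ that vanishes on $W$, and let $\varphi\colon A\to\kappa(z)$ be its composite with $D$. If $p_1,p_2\colon A\to\kappa(z)$ are the two projections, then
\[
\varphi(hh')=p_1(h)\varphi(h')+\varphi(h)p_2(h').
\]
If $\varphi(A')=0$, then $\varphi(t)\neq0$, and this stays true when an element of $A'$ is added to $t$. We discard such pairs.

For the remaining pairs we claim that $\varphi(K)$ is infinite. Otherwise the kernel $A''$ of $\varphi$ on $A'$ has finite index in $A'$. Pick $h'\in A'$ with $\varphi(h')\neq0$. For $h\in A''$ we have
\[
\varphi(hh')=p_1(h)\varphi(h')=p_2(h)\varphi(h').
\]
So $p_1(A')$ and $p_2(A')$ are finite. As $A$ is finite over $A'$, the field $\kappa(z)$ is finite, a contradiction.

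Let $L$ be the number of remaining pairs. A group is not a finite union of cosets of subgroups of infinite index \cite{Ne}. Hence we can choose, one at a time, elements $P_0,\ldots,P_L\in K$ on which each of the $L$ maps $\varphi$ takes pairwise distinct values.

\smallskip\noindent
\emph{Finiteness.} Choose a monic nonconstant $Q\in\Zz[T]$ with $Q(v_i)\in K$. For each $l$, fix a monic equation for $t+P_l$ whose coefficients are polynomials in $v$. Let $N$ exceed the degrees of all these coefficients, and put
\[
t_l=t+P_l+Q(v_i)^N\qquad(l=0,\ldots,L).
\]
Substitute $t_l-Q(v_i)^N$ for $t+P_l$ in its equation. Up to sign, the result is a monic equation for $v_i$ over $R[t_l,\ v_j\ (j\neq i)]$. So $A$ is finite over this ring.

Each of the $L$ maps $\varphi$ vanishes at no more than one $t_l$. Choose $l$ such that none vanishes at $t_l$. Move $t$ to $t_l$, and then replace the two entries $(v_i,t_l)$ by $(t_l,-v_i)$. Now \eqref{eq:keep} holds again, and the new $v_i$ avoids all the listed subspaces. This completes stage $i$.

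\smallskip\noindent
\emph{Conclusion.} After $d$ stages, Lemma \ref{lem:sigma}(a) gives the required bound on $\sigma_\Sigma(c,v)$, as well as $\sigma_\Sigma(v)\leq k$. For $x\in\Sigma$ we have $\mu_v(x)\leq k$, since $I\subset\gm_x^2$ and $A/I$ has $k$ generators over $R[v]$. Thus $\sigma_\emptyset(v)\leq k$. This implies condition (ii) of Lemma \ref{lem:count}, over $R[v]$, for all finite quotients of $A$. Lemma \ref{lem:room} gives condition (i). So $v$ is good.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:end}
Let $a$ and $b$ be generating $n$-tuples. By (AF) and Proposition \ref{prop:good} with $I=I_0$, we may assume that $a$ begins with a good tuple $u$.

The algebra $A$ is finite over $R_1=R[u]$. Choose $S$, $\ga$ and $\Sigma$ as in Section \ref{sec:finite} for the base ring $R_1$, with $S$ containing the primes below $\Spec A/I_0$. Put $I=I_0\cap\ga^2A$. Every maximal ideal containing $I$ lies above $S$, so its square contains $I$. Since $u$ is good, $A/I$ has $k\geq d$ generators over $R_1$. Hence it is generated over $R$ by a tuple of the form
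\[
g=(g_1,\ldots,g_d,\ u,\ g_{2d+1},\ldots,g_{n-1}).
\]
Apply Proposition \ref{prop:good} to $b$, with these $I$ and $g$ and with $c=u$. We may then assume that $b$ begins with a good tuple $v\equiv(g_1,\ldots,g_d)\pmod I$. As $\Sigma$ contains $\Spec A/I$, we have, over $R_1$,
\[
\sigma_\Sigma(v)\leq\max(k-d,\ 1)\leq n-2d.
\]

The tuple $(g_{2d+1},\ldots,g_{n-1},0)$ has length $n-2d$. Apply Lemma \ref{lem:linear} over $R_1$ to its entries in turn, taking for $y_1,\ldots,y_l$ any generators of $A$. We obtain a tuple $w$, congruent to it modulo $\ga A$, with $\sigma_\Sigma(v,w)=0$. By \eqref{eq:killed}, the module $E=A/R_1[v,w]$ is killed by a power of $\ga$. By the choice of $g$ we also have $E=\ga E$. So $E=0$, and the $n$-tuple $(u,v,w)$ generates $A$.

By \eqref{eq:good}, the tuple $a$ is equivalent to $(u,v,w)$, and $b$ is equivalent to $(v,-u,w)$. These last two tuples are equivalent to each other. \qed

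\subsection{Proof of Corollary \ref{cor:main}}
In all four cases $X$ is regular. For $x\in X$, the number $e(x)$ is at most $\dim\mathcal O_{X,x}$ plus the transcendence degree of $\kappa(x)$ over its prime field. Hence $e(x)\leq d$ and $e(x)+\dim x\leq2d$. Moreover $\dim Y=2d$ over $\Ff_q$, and $\dim Y=2d-1$ for $X$ flat over $\Zz$. So $n>\max(s,2d)$ in each case, and condition (ii) of Lemma \ref{lem:count} holds with $n-1$ generators.

It remains to check condition (i). In (a) and (b) it is the hypothesis, and in (d) it is clear. In (c), at most $[K:\Qq]/f$ primes of degree $f$ lie above a prime number $p$. On the other hand, at least $2^{n-1}$ tuples in $\Ff_{p^f}^{\,n-1}$ generate $\Ff_{p^f}$, since this field has at least two generators over $\Ff_p$. So $\Aa^{n-1}_{\Ff_p}$ has at least $2^{n-1}/f$ points of degree $f$. \qed

\section{The plane case}\label{sec:plane}

We prove Theorem \ref{thm:plane} by attaching a lattice to each pair and finding the smallest covolume in an orbit.

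Identify $A$ with $\Zz\times\Zz[i]$ by $t\mapsto(0,i)$. The pair in the theorem becomes $\bigl((0,3w+i),(0,wi)\bigr)$. The elements $3w+i$ and $wi$ generate $\Zz[i]$ both as a ring and as an ideal, so the pair generates $A$. As $A$ has one generator, Proposition \ref{prop:local} shows that all generating pairs are locally equivalent.

Identify the additive group $A/\Zz$ with $\Zz[i]$ by $(r,z)\mapsto z-r$. To a pair with images $\xi,\eta$, attach the group $\Lambda=\Zz\xi+\Zz\eta$. Linear automorphisms do not change $\Lambda$. The images of the polynomials in the first entry form the group
\[
\xi\,\Zz[\xi]=\Zz\xi+\Zz|\xi|^2 .
\]
So, up to exchanging the two entries, an elementary move replaces $\Lambda$ by a member of the family
\begin{equation}\label{eq:family}
\Lambda_j=\Zz\xi+\Zz(\eta+j|\xi|^2)\qquad(j\in\Zz).
\end{equation}
Suppose that $\Lambda$ has rank $2$. The family depends only on $\Lambda$ and on the primitive vector $\pm\xi$, and any member of rank $2$ gives the same family. If $\xi$ is real, all $\Lambda_j$ equal $\Lambda$. Otherwise their signed covolumes form an arithmetic progression with difference $\pm V(\xi)$, where
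\[
V(\xi)=|\xi|^2\,|\Im\xi|.
\]

Let $\Delta$ be the covolume of $\Lambda$. Call a non-real $\xi\in\Lambda$ \emph{short} if $V(\xi)\leq2\Delta$. We need two facts.

\smallskip\noindent
(1) \emph{If $\Delta>2^{11}$, all short vectors of $\Lambda$ are collinear.} Indeed, a short vector satisfies $|\xi|\leq(2\Delta)^{1/2}$ and $|\Im\xi|\leq(2\Delta)^{1/3}$. Two independent short vectors $\xi,\zeta$ would give
\[
\Delta\leq|\Im(\bar\xi\zeta)|\leq|\xi||\Im\zeta|+|\zeta||\Im\xi|\leq2(2\Delta)^{5/6},
\]
that is, $\Delta\leq2^{11}$.

\smallskip\noindent
(2) \emph{Let $\xi$ be primitive, non-real and not short in $\Lambda$, and let $j\neq0$. Then $\Lambda_j$ has larger covolume than $\Lambda$, and $\xi$ is short in $\Lambda_j$.} Indeed, that covolume is at least $V(\xi)-\Delta>V(\xi)/2>\Delta$. Call such a passage from $\Lambda$ to $\Lambda_j$ an \emph{ascent}.

\smallskip
The pair in the theorem gives the lattice $\Gamma_w=\Zz(3w+i)+\Zz wi$, of covolume $3w^2>2^{11}$. It has no short vector. For if $\xi\in\Gamma_w$ is non-real, then $V(\xi)\geq9w^2$ when its real part is nonzero, and $V(\xi)\geq w^3$ otherwise. Both numbers exceed $6w^2$.

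Let $\mathcal T$ be the set of lattices obtained from $\Gamma_w$ by finitely many ascents, including $\Gamma_w$ itself. We claim that $\mathcal T$ is stable under all changes \eqref{eq:family}. Let $\Lambda\in\mathcal T$, and let $\xi\in\Lambda$ be primitive and non-real. If $\xi$ is not short, the claim holds by definition. If $\xi$ is short, then $\Lambda\neq\Gamma_w$, so $\Lambda$ comes from some $\Lambda'\in\mathcal T$ by an ascent. By (1) and (2), this ascent was made along $\pm\xi$. The family \eqref{eq:family} therefore consists of $\Lambda'$ and of ascents from $\Lambda'$. This proves the claim.

Consequently $3w^2$ is the least covolume attached to a pair in the tame orbit of $(t-3wt^2,wt)$. The orbit thus determines $w$. \qed

\end{document}
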